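\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prob}{Problem}[section]
\newtheorem{theo}[prob]{Theorem}
\newtheorem{prop}[prob]{Proposition}
\newtheorem{lemma}[prob]{Lemma}
\newtheorem{rem}[prob]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\depth}{depth}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{\Large Deep half-dimensional simplices and\\ polynomial bounds for unbalanced Tverberg partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that $O(rd^4+d^6)$ points in $\R^d$ always span $r$ disjoint simplices with a common point, one of dimension $\lfloor d/2\rfloor$ and the others of any admissible dimensions in $\{d-1,d\}$ (Theorem~\ref{thm:main}). For $r\ge3$ and $d\ge5$ the corresponding statement about continuous maps is false, however many vertices are allowed. For point sets it was known through Ramsey's theorem, with a bound of tower type. The main step is a centerpoint theorem for the half-dimensional skeleton: most $\lfloor d/2\rfloor$-simplices spanned by $n$ points contain a point of Tukey depth $\Omega(n/d^3)$ (Theorem~\ref{thm:deep}). For a larger family of admissible tuples we obtain a bound that is singly exponential in a power of $d$. The effective problem for arbitrary admissible tuples remains open.
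\end{abstract}

\section{Introduction}

Tverberg's theorem gives no control over the sizes of the parts. Bacher \cite{B} asked which sizes can be prescribed if there are enough points. Following Blagojevi\'c, Frick and Ziegler \cite{BFZ}, call a tuple $d_1\le\dots\le d_r$ \emph{admissible} in dimension $d$ if
\begin{equation}\label{eq:adm}
\lfloor d/2\rfloor\le d_i\le d\qquad\text{and}\qquad \sum_{i=1}^r(d-d_i)\le d .
\end{equation}
The lower bound on $d_i$ is forced by points on the moment curve, and the bound on the sum by generic points. Let $N_d(d_1,\dots,d_r)$ be the least $n$ such that any $n$ points in $\R^d$, not necessarily distinct, contain pairwise disjoint sets $A_1,\dots,A_r$ with
\[
|A_i|\le d_i+1\qquad\text{and}\qquad \conv A_1\cap\dots\cap\conv A_r\ne\emptyset .
\]
Equivalently, we consider affine maps of a simplex with $n$ vertices. Throughout, $d\ge2$ and $r\ge2$.

\medskip
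Joji\'c, Vre\'cica and \v Zivaljevi\'c \cite{JVZ} treated the \emph{balanced} tuples, those with $d_r-d_1\le1$. If $r$ is a prime power, then $(r-1)(d+2)+1$ vertices suffice, even for continuous maps. For unbalanced tuples the continuous statement usually fails; see Frick \cite{F} and Blagojevi\'c, Frick and Sadovek \cite{BFS}.

Nevertheless $N_d(d_1,\dots,d_r)$ is finite for every admissible tuple. This is \cite[Theorem~1.8]{BFS}. It rests on a universality theorem of P\'or \cite{P}, conjectured by Bukh, Loh and Nivasch \cite{BLN}. That argument passes to a homogeneous subsequence by the hypergraph Ramsey theorem, and the resulting bound is a tower whose height grows with $d$. This leaves the following question.

\begin{prob}\label{prob}
How large is $N_d(d_1,\dots,d_r)$ when the tuple cannot be prescribed for continuous maps? Is it bounded by a polynomial in $r$ and $d$?
\end{prob}

We answer it for all tuples with at most one entry below $d-1$. This entry may be as small as (\ref{eq:adm}) allows, and $r$ need not be a prime power.

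\begin{theo}\label{thm:main}
There is an absolute constant $C$ such that every admissible tuple with $d_2\ge d-1$ satisfies
\[
N_d(d_1,\dots,d_r)\le C\,d^4\,(r+d^2).
\]
\end{theo}

The theorem has no continuous counterpart. We recall the reason from \cite{F}. Map a simplex to $\R^{d-1}\times\R$, using a generic affine map in the first factor and the distance to the $d_1$-skeleton in the second. If $r$ points have the same image and one of them lies in the $d_1$-skeleton, then they all do. For points from disjoint faces this is impossible once $r(d-1-d_1)>d-1$. For $d_1=\lfloor d/2\rfloor$ the inequality holds whenever $r\ge3$ and $d\ge5$.

\subsection{Two companions of Theorem~\ref{thm:main}}

The \emph{depth} $\depth_P(x)$ of $x\in\R^d$ with respect to a finite set $P$ is the least number of points of $P$ in a closed half-space containing $x$. The centerpoint theorem provides a point of depth at least $|P|/(d+1)$. The next result finds a point of polynomially comparable depth on the half-dimensional skeleton, and in fact on most of its faces.

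\begin{theo}\label{thm:deep}
Let $k=\lfloor d/2\rfloor+1$ and $0<\eta\le1$, and let $P$ be a set of $n\ge k$ points in $\R^d$. Then for all but fewer than $\eta\binom nk$ of the $k$-subsets $A\subseteq P$, the set $\conv A$ contains a point $x$ with
\[
\depth_P(x)\ \ge\ \frac{\eta^2 n}{3(d+2)^3}.
\]
\end{theo}

The value of $k$ cannot be lowered. On the moment curve every $(k-1)$-subset spans a face of $\conv P$, and the points of that face have depth at most $k-1$.

\medskip
If several entries are below $d-1$, we still avoid Ramsey's theorem in the following range. Here the input is the balanced theorem of \cite{JVZ}.

\begin{theo}\label{thm:several}
Let $(d_1,\dots,d_r)$ be admissible, and suppose that exactly $s\ge1$ of its entries are less than $d-1$. If there is a prime power $q$ with
\[
s<q\le\frac{d+1}{d-d_1},
\]
then $N_d(d_1,\dots,d_r)\le r\,q^{Cqd}$, where $C$ is an absolute constant.
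\end{theo}

For example, every admissible tuple with two entries $\lceil 2d/3\rceil$, and all other entries at least $d-1$, needs only $r\,2^{O(d)}$ points.

\subsection{The methods and their origins}

The proof of Theorem~\ref{thm:main} has three steps.

\begin{enumerate}
\item[(1)] Among $m$ points, only an $O(d^2/m)$ fraction of the $k$-subsets can be cut off by a hyperplane (Section~\ref{sec:ksets}). McMullen's upper bound theorem \cite{M} handles the subsets that span faces. The others are counted by a device modelled on the minimal fragments of Park and Pham \cite{PP}. For an approximate upper bound theorem for levels in arrangements, see Wagner \cite{W}.
\item[(2)] Random sampling in the style of Clarkson and Shor \cite{CS} turns this into Theorem~\ref{thm:deep} (Section~\ref{sec:deep}).
\item[(3)] A system of simplices through a deep point can be completed by as many parts of codimension one as the dimension count permits (Section~\ref{sec:complete}). The greedy extraction of simplices used there goes back to Birch \cite{Bi}. The exchange of vertices is in the spirit of B\'ar\'any's proof of the colorful Carath\'eodory theorem \cite{Ba}.
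\end{enumerate}

\subsection{The scope of the results}

These results fall short of a full solution of Problem~\ref{prob}. The simplest tuples that they do not cover are $(d/2,d/2,d)$ for even $d\ge6$; see Section~\ref{sec:rest}. We do not claim that the powers of $d$ in Theorems~\ref{thm:main} and \ref{thm:deep} are optimal.

\section{General position and shallow convex sets}\label{sec:prelim}

A finite set $P\subset\R^d$ is in \emph{strong general position} if two conditions hold. First, any $d+1$ or fewer of its points are affinely independent. Second, let $F_1,\dots,F_j\subseteq P$ be pairwise disjoint and nonempty, with $|F_i|\le d+1$, and put $c=\sum_i(d+1-|F_i|)$. Then $\bigcap_i\aff F_i$ has codimension $c$ if $c\le d$, and is empty if $c>d$.

Configurations in strong general position are dense \cite{PS}. The conclusions of Theorems~\ref{thm:main}--\ref{thm:several} pass to limits. Indeed, there are finitely many choices of subsets, a limit of common points of convex hulls is a common point, and a lower bound on the depth survives when the point and the configuration both converge. We therefore assume strong general position from now on.

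\begin{lemma}\label{lem:cap}
Let $D\subset\R^d$ be a nonempty compact convex set of dimension at most $e$, and suppose that $\depth_P(x)<t$ for all $x\in D$. Then some affine function is positive on $D$ and is positive at fewer than $(e+1)t$ points of $P$.
\end{lemma}

\pf{Proof} Every $x\in D$ lies in a closed half-space with fewer than $t$ points of $P$. A slightly larger open half-space $\{g_x>0\}$ contains the same points of $P$. The compact convex sets $D\cap\{g_x\le0\}$ have empty intersection. By Helly's theorem in $\aff D$, we can choose $g_0,\dots,g_e$ among the $g_x$ such that $\max_i g_i>0$ on $D$.

The image of $D$ under $(g_0,\dots,g_e)$ is compact, convex and disjoint from the nonpositive orthant. Separating the two sets gives $\alpha_i\ge0$ such that $g=\sum_i\alpha_ig_i$ is positive on $D$. Wherever $g$ is positive, one of the $g_i$ is positive. \qed

\section{Separable sets of size $\lfloor d/2\rfloor+1$}\label{sec:ksets}

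In this section and the next, $k=\lfloor d/2\rfloor+1$. Thus $k\le d$ and $2k\ge d+1$. A nonempty subset $A$ of a finite set $U$ is \emph{covered} in $U$ if
\[
\conv A\cap\conv(U\setminus A)\neq\emptyset,
\]
and \emph{separable} in $U$ otherwise.

\begin{prop}\label{prop:ksets}
Let $U$ be a set of $m\ge d+2$ points in general position in $\R^d$. The fraction of $k$-subsets of $U$ that are separable is at most
\[
\frac{k(k+1)}{m}+e^{\theta}-1,\qquad\text{where}\quad\theta=\frac{k(d+1)}{m-k+1}.
\]
\end{prop}

\pf{Proof} We count two kinds of separable sets.

\medskip\noindent
\emph{Vertex sets of faces.} The upper bound theorem \cite{M} says that a $d$-polytope with at most $m$ vertices has, in each dimension, no more faces than the cyclic polytope with $m$ vertices. Number the vertices of the cyclic polytope $1,\dots,m$ along the moment curve.

Suppose that $I=\{i_1<\dots<i_k\}$ contains neither $1$ nor $m$, and no two consecutive numbers. Then there are indices
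\[
j_0<i_1<j_1<\dots<i_k<j_k .
\]
Since $2k+1\ge d+2$, we may take the first $d+2$ of these points, and their alternating partition is a Radon partition. Hence $I$ does not span a face.

A random $k$-subset contains two consecutive numbers with probability at most $k(k-1)/m$. It contains $1$ or $m$ with probability at most $2k/m$. So at most a $k(k+1)/m$ fraction of the $k$-subsets of $U$ span faces of $\conv U$.

\medskip\noindent
\emph{The remaining separable sets.} For each covered set $B\subseteq U$, use Carath\'eodory's theorem to fix a \emph{witness} $w(B)\subseteq U\setminus B$ with
\[
|w(B)|\le d+1\qquad\text{and}\qquad\conv B\cap\conv w(B)\ne\emptyset .
\]

Let $A$ be a separable $k$-subset that does not span a face. By general position, a proper face of $\conv U$ is a simplex and contains no points of $U$ besides its vertices. So the barycenter of $A$ is an interior point of $\conv U$, and it is a convex combination of all points of $U$ with positive coefficients. Subtract this combination from the barycentric one. The result is a nonzero affine dependence whose positive part lies in $A$. Thus $A$ has a covered subset.

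Let $B$ be an inclusion-maximal covered subset of $A$. Then $B\ne A$, because $A$ is separable. We claim that
\begin{equation}\label{eq:fragment}
A\setminus B\subseteq w(B).
\end{equation}
Indeed, if some $v\in A\setminus B$ were not in $w(B)$, then $w(B)$ would show that $B\cup\{v\}$ is covered. This contradicts the maximality of $B$.

By (\ref{eq:fragment}), the number of such sets $A$ is at most
\[
\sum_{j=1}^{k-1}\binom m{k-j}\binom{d+1}{j}
\le\binom mk\sum_{j\ge1}\Big(\frac{k}{m-k+1}\Big)^{j}\frac{(d+1)^j}{j!}
=\binom mk(e^\theta-1).
\]
Adding the two counts proves the proposition. \qed

\begin{rem}{\rm
The order $d^2/m$ is correct for $m\ge d^2$. Take $m$ points on the moment curve, and a $k$-subset containing two consecutive points, with parameters $a$ and $b$. Let $t_1,\dots,t_{k-2}$ be its other parameters. The polynomial $(t-a)(t-b)\prod_i(t-t_i)^2$ has degree at most $d$. It vanishes on the subset and is positive at all other points, so the subset spans a face. Such subsets form a fraction $\Omega(k^2/m)$ of all $k$-subsets.}
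\end{rem}

\section{Deep points on the half-dimensional skeleton}\label{sec:deep}

\pf{Proof of Theorem~\ref{thm:deep}} Put
\[
m=\Big\lceil \frac{5k(d+1)}{\eta}\Big\rceil\le\frac{6k(d+1)}{\eta},\qquad
t=\frac{\eta^2n}{3(d+2)^3}.
\]
Since $2k\le d+2$, we have $12k^2(d+1)\le3(d+2)^3$. Therefore
\begin{equation}\label{eq:t}
\frac{mkt}{n}\le\frac\eta2 .
\end{equation}
If $n<m$, then $t<1$ and every point of $\conv P$ has the required depth. So assume that $n\ge m$.

For this $m$, the quantities in Proposition~\ref{prop:ksets} satisfy $k(k+1)/m\le\eta/5$ and $\theta\le\eta/4$. The second inequality gives $e^\theta-1<0.29\,\eta$. Hence in every $m$-subset of $P$, less than an $\eta/2$ fraction of the $k$-subsets are separable.

Call a $k$-subset $A\subseteq P$ \emph{shallow} if all points of $\conv A$ have depth less than $t$. For each shallow $A$, Lemma~\ref{lem:cap} gives an affine function $g_A$ that is positive on $\conv A$ and at fewer than $kt$ points of $P$.

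Choose a uniformly random $m$-subset $U\subseteq P$, and then a uniformly random $k$-subset $A\subseteq U$. The set $A$ is uniformly distributed among the $k$-subsets of $P$. Given $A$, the set $U\setminus A$ is a uniformly random $(m-k)$-subset of $P\setminus A$.

If $A$ is shallow and covered in $U$, then $g_A$ is positive at some point of $U\setminus A$. By (\ref{eq:t}), this has probability at most
\[
(m-k)\,\frac{kt}{n-k}\le\frac{mkt}{n}\le\frac\eta2 .
\]
The probability that $A$ is separable in $U$ is less than $\eta/2$. So $A$ is shallow with probability less than $\eta$. \qed

\section{Completing a deep system}\label{sec:complete}

Let $c_1,\dots,c_j$ be positive integers. A \emph{system of type} $(c_1,\dots,c_j)$ is a tuple of pairwise disjoint sets $A_1,\dots,A_j$ with $|A_i|\le d+1-c_i$. Its \emph{common points} are the points of $\bigcap_i\conv A_i$.

\subsection{An exchange lemma}

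The following lemma moves a common point to the boundary of a given polytope while keeping the type of the system.

\begin{lemma}\label{lem:exchange}
Let $Z\subset\R^d$ be in strong general position, and let $B\subseteq Z$. Let $Q$ be a convex polytope with $\depth_B(y)\ge(d+1)^2$ for all $y\in Q$. Suppose that $c_1+\dots+c_j<d$, and that $Z$ contains a system of type $(c_1,\dots,c_j)$ with a common point in $Q$.

Then $Z$ contains a system of the same type with a common point in $Q\setminus\operatorname{int}Q$.
\end{lemma}

\pf{Proof} Choose a nonzero linear functional $\ell$ that is nonconstant on every flat of positive dimension obtained by intersecting affine hulls of subsets of $Z$. Consider all points of $Q$ that are common points of some system of the given type in $Z$. They form a nonempty compact set. Let $y$ maximize $\ell$ on this set, and let $A_1,\dots,A_j$ be a corresponding system. After deleting superfluous points, we may assume that $y$ lies in the relative interior of each $\conv A_i$.

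Suppose that $y\in\operatorname{int}Q$. If $\bigcap_i\aff A_i$ had positive dimension, we could increase $\ell$ by moving $y$ slightly within this flat. So the flat is $\{y\}$, and strong general position gives
\[
\sum_i(d+1-|A_i|)=d>\sum_ic_i .
\]
Hence one of the sets, say $A_1$, has fewer than $d+1-c_1$ elements.

Let $V$ be the direction space of $\aff A_1$. Let $V'$ be the direction space of $\bigcap_{i\ge2}\aff A_i$, with $V'=\R^d$ if $j=1$. By strong general position, $\R^d=V\oplus V'$ and $V'\ne0$. Let $\pi$ be the projection onto $V'$ along $V$. By the choice of $\ell$, the functional $\ell\circ\pi$ is nonzero.

The closed half-space $\{p:\ell(\pi(p-y))\ge0\}$ contains at least $(d+1)^2$ points of $B$. At most $d$ of them lie on its boundary. At most $d^2$ of them belong to the sets $A_i$, because $j<d$ and $|A_i|\le d$. So there is a point $b\in B\setminus\bigcup_iA_i$ such that the vector $w=\pi(b-y)$ satisfies $\ell(w)>0$.

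Write $w=b-y-v$ with $v\in V$. For small $\lambda>0$,
\[
y+\lambda w=(1-\lambda)\Big(y-\frac{\lambda}{1-\lambda}\,v\Big)+\lambda b\ \in\ \conv(A_1\cup\{b\}).
\]
Since $w\in V'$, this point also lies in $\conv A_i$ for every $i\ge2$. It lies in $Q$ as well. The system $A_1\cup\{b\},A_2,\dots,A_j$ has the given type, so we have contradicted the maximality of $\ell(y)$. \qed

\subsection{The completion theorem}

\begin{theo}\label{thm:complete}
Let $c_1,\dots,c_s$ be positive integers, where $s\ge1$, and let $0<\varepsilon\le1$. Assume that every set $X\subset\R^d$ in strong general position with $|X|\ge1/\varepsilon$ contains a system of type $(c_1,\dots,c_s)$ with a common point $y$ satisfying $\depth_X(y)\ge\varepsilon|X|$.

Let $u\ge0$ satisfy $c_1+\dots+c_s+u\le d$, and let $r\ge s+u$. Then the tuple consisting of $d-c_1,\dots,d-c_s$, of $u$ entries $d-1$ and of $r-s-u$ entries $d$ satisfies
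\[
N_d\ =\ O\!\left(\frac d\varepsilon\Big(r+d^2+d\ln\frac1\varepsilon\Big)\right),
\]
with an absolute implied constant.
\end{theo}

\pf{Proof} Put $Y=r+d^2+d\ln(1/\varepsilon)$ and
\[
n=\lceil C_0\,dY/\varepsilon\rceil,\qquad M=\big\lceil r+4(d+1)^2+16(d\ln n+2)\big\rceil ,
\]
where $C_0$ is a large absolute constant. From $d\ln Y\le d\ln d+Y$ we get $d\ln n\le(\ln(2C_0)+3)Y$. Hence $M=O(Y\ln C_0)$, and for sufficiently large $C_0$,
\begin{equation}\label{eq:n}
\varepsilon n/4\ \ge\ (d+1)(M+2d).
\end{equation}
Let $P$ be a set of $n$ points in strong general position.

\medskip\noindent
\emph{Step 1: a reservoir.} Put each point of $P$ into $B$ or into $X$, independently and with probability $1/2$ each.

Fix a subset of $P$ that is cut out by a closed half-space and has at least $M$ points. By Chernoff's bound, it contains fewer than $M/4$ points of $B$ with probability at most $e^{-M/16}$. There are at most $2n^d$ such subsets. Moreover, $|X|<n/4$ with probability at most $e^{-n/16}$. These probabilities add up to at most $3e^{-2}<1$.

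Since $M/4\ge(d+1)^2$, we can therefore fix a partition $P=B\sqcup X$ such that $|X|\ge n/4$ and
\begin{equation}\label{eq:reservoir}
\depth_X(y)\ge M\quad\Longrightarrow\quad\depth_B(y)\ge(d+1)^2 .
\end{equation}

\medskip\noindent
\emph{Step 2: spare simplices.} By (\ref{eq:n}) we have $|X|\ge1/\varepsilon$. So $X$ contains a system of type $(c_1,\dots,c_s)$ with a common point $y_0$ of depth at least $\varepsilon|X|\ge(d+1)(M+2d)$.

Delete from $X$ the points of this system, of which there are at most $d^2$. As long as $y_0$ has positive depth in what remains, Carath\'eodory's theorem lets us remove a set of at most $d+1$ points whose convex hull contains $y_0$. Each removal lowers the depth by at most $d+1$. In this way we obtain a family $\mathcal S$ of $M+d$ pairwise disjoint subsets of $X$. Each has at most $d+1$ points, is disjoint from the system, and contains $y_0$ in its convex hull.

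\medskip\noindent
\emph{Step 3: parts of codimension one.} We prove by induction on $i=0,\dots,u$ that there are
\begin{itemize}
\item a system in $P$ of type $(c_1,\dots,c_s,1,\dots,1)$, with $i$ ones appended, and
\item a subfamily $\mathcal S_i\subseteq\mathcal S$ of $M+d-i$ sets, all disjoint from this system,
\end{itemize}
such that the system has a common point in $Q_i=\bigcap_{S\in\mathcal S_i}\conv S$. Step 2 is the case $i=0$.

Let $i<u$. A closed half-space that meets $Q_i$ contains a point of every member of $\mathcal S_i$. So all points of $Q_i$ have depth at least $M$ with respect to $X$. By (\ref{eq:reservoir}), they have depth at least $(d+1)^2$ with respect to $B$.

Let $Z$ be the union of $B$ and the sets of the current system. Then $Z$ is disjoint from all members of $\mathcal S_i$. Since $c_1+\dots+c_s+i<d$, Lemma~\ref{lem:exchange} gives a system of the same type in $Z$ with a common point $y\in Q_i\setminus\operatorname{int}Q_i$.

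For some $S\in\mathcal S_i$, the point $y$ is not in the interior of $\conv S$. It therefore lies in the convex hull of at most $d$ points of $S$. Append these points to the system as a new part, and put $\mathcal S_{i+1}=\mathcal S_i\setminus\{S\}$. This completes the induction.

\medskip
Finally, $|\mathcal S_u|\ge M\ge r$. Any $r-s-u$ members of $\mathcal S_u$ serve as the remaining parts. \qed

\section{Proof of Theorem~\ref{thm:main}}

If $d_1=d$, replace $d_1$ by $d-1$. The tuple stays admissible, and the claim only becomes stronger. So we may assume that $c_1=d-d_1\ge1$.

Admissibility gives $\lfloor d/2\rfloor+1\le d+1-c_1$. By Theorem~\ref{thm:deep} with $\eta=1$, the hypothesis of Theorem~\ref{thm:complete} holds for $s=1$ and
\[
\varepsilon=\frac1{3(d+2)^3}.
\]
Let $u$ be the number of indices $i\ge2$ with $d_i=d-1$. Then $c_1+u\le d$ by (\ref{eq:adm}). Since $\ln(1/\varepsilon)=O(d)$, Theorem~\ref{thm:complete} gives
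\[
N_d(d_1,\dots,d_r)=O\big(d^4(r+d^2)\big).
\]
\qed

\section{Several small faces and the remaining tuples}\label{sec:rest}

We use the following special case of the balanced theorem.

\begin{theo}[{\cite[Theorem~1.2]{JVZ}}]\label{thm:jvz}
Let $q$ be a prime power, and let $c\ge1$ be an integer with $qc\le d+1$. Then any $(q-1)(d+2)+1$ points in $\R^d$ contain pairwise disjoint sets $A_1,\dots,A_q$ whose convex hulls intersect, such that $|A_i|\le d+1-c$ for $i<q$ and $|A_q|\le d+2-c$.
\end{theo}

In the notation of \cite{JVZ} this is the case $r=q$, $k=d-c$, $s=1$. Their condition $rk+s\ge(r-1)d$ then reads $qc\le d+1$.

We trade the last part for depth.

\begin{prop}\label{prop:amplify}
Let $q$ and $c$ be as in Theorem~\ref{thm:jvz}, and put
\[
m=(q-1)(d+2)+1,\qquad\varepsilon=\frac{1}{2(d+1)\,m\,q^{m}} .
\]
Then every set $X$ of $n\ge1/\varepsilon$ points in $\R^d$ contains a system of type $(c,\dots,c)$, with $q-1$ parts, that has a common point of depth at least $\varepsilon n$.
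\end{prop}

\pf{Proof} Suppose not. For each such system $\mathcal A$ that has common points, apply Lemma~\ref{lem:cap} to the set of its common points. This gives an affine function $g_{\mathcal A}$ that is positive at all of them, and at fewer than $(d+1)\varepsilon n$ points of $X$.

Choose distinct points $p_1,\dots,p_m\in X$ uniformly at random. A labelling $f:\{1,\dots,m\}\to\{0,1,\dots,q-1\}$ defines the sets $A_j=\{p_i:f(i)=j\}$ for $1\le j\le q-1$. Call a pair $(f,i)$ with $f(i)=0$ \emph{bad} if these sets form a system $\mathcal A$ as above and $g_{\mathcal A}(p_i)>0$.

Given the points with nonzero labels, $p_i$ is uniformly distributed on at least $n-m\ge n/2$ points. So a fixed pair is bad with probability less than $2(d+1)\varepsilon$. There are at most $mq^m$ pairs, and hence some sample has no bad pair.

Apply Theorem~\ref{thm:jvz} to this sample, and let $\mathcal A=(A_1,\dots,A_{q-1})$. A common point of $\mathcal A$ lies in $\conv A_q$. Therefore $g_{\mathcal A}$ is positive at some point of $A_q$. This is a bad pair, a contradiction. \qed

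\pf{Proof of Theorem~\ref{thm:several}} Put $c=d-d_1$, and $c_i=d-d_i\le c$ for $i\le s$. Since $s\le q-1$, the first $s$ parts of the system in Proposition~\ref{prop:amplify} form a system of type $(c_1,\dots,c_s)$. So the hypothesis of Theorem~\ref{thm:complete} holds with $1/\varepsilon=q^{O(qd)}$.

Apply that theorem with $u$ equal to the number of entries $d-1$. The inequality $c_1+\dots+c_s+u\le d$ holds by (\ref{eq:adm}). The resulting bound is $r\,q^{O(qd)}$. \qed

\begin{rem}{\rm
Theorem~\ref{thm:complete} reduces Problem~\ref{prob} to finding deep common points for the parts of codimension at least two. Our arguments do not find such points when these parts use up the whole codimension $d$. The basic open case is a deep version of the van Kampen--Flores theorem. Let $d$ be even. Does every sufficiently large set of $n$ points in $\R^d$ span two disjoint $d/2$-simplices that meet at a point of depth $n/d^{O(1)}$? By Theorem~\ref{thm:deep}, most $d/2$-simplices reach this depth. What is missing is control over where they cross.}
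\end{rem}

\end{document}
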